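\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\CC}{{\bf C}}
\newcommand{\MM}{{\bf M}}
\newcommand{\OO}{{\cal O}}
\newcommand{\K}{{\cal K}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\q}{\mathfrak q}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\sln}{\mathrm{sl}_n}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf A short proof of the Goryunov--Mond formula\\
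for Tjurina and Milnor numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Bruce's lists of simple symmetric matrix singularities \cite{B} display a
coincidence: when there are two parameters, the Tjurina number $\tau$ of a
family equals the Milnor number $\mu$ of its determinant. Bruce, Goryunov and
Zakalyukin \cite{BGZ} accounted for this in the $2\times2$ case. Goryunov and
Mond \cite{GM} then proved it for all sizes, together with its analogues for
square matrices in three variables and skew-symmetric matrices in five. Their
main theorem \cite[Theorem 1.5]{GM} concerns an arbitrary function $f$ and an
arbitrary map $F$ such that $f\circ F$ has an isolated singularity. It states
that
\begin{equation}\label{formula}
\tau_{\K_f}F=\mu(f\circ F)-\beta_0+\beta_1,
\end{equation}
where $\beta_i$ is the dimension of the $i$-th Tor module of the jacobian
algebra of $f$ with the local ring of the source of $F$.

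The proof in \cite{GM} is also the one described in the survey \cite{FZ}, and
we know of no other. It maps the Koszul complex of $f\circ F$, through that
of $f$, to a pulled-back free resolution. It then forms the mapping cone,
identifies its first homology with the module of first-order deformations,
and takes the long exact sequence. The application to matrices rests on three
further theorems, the exactness of the complexes of Gulliksen--Neg\aa rd
\cite{GN}, J\'ozefiak \cite{J} and J\'ozefiak--Pragacz \cite{JP}.

We prove (\ref{formula}), in the same generality, without constructing any
complex. All four of its terms are read from one module $P$, one submodule
$N$, and one linear form $\e$ on $P$. This form satisfies $\e(a)b=\e(b)a$,
which forces it to be injective on $N$, and the formula follows by counting
dimensions. We then obtain the matrix theorems without assuming the three
resolutions, or the Cohen--Macaulay property of determinantal varieties. They
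are replaced by a single argument whose only matrix calculation, beyond formal
identities, concerns a block of size one or two.

Several ingredients have earlier sources. The two facts behind our proof of
(\ref{formula}), that Hamiltonian fields annihilate $f$ and that the partials
of $f\circ F$ form a regular sequence, also underlie \cite{GM}. The identity
$\e(a)b=\e(b)a$ is familiar from crossed modules of commutative algebras,
which Porter \cite{P} related to Koszul homology, and it is the axiom for
Drinfeld's quasi-ideals \cite{Dr}. Proposition \ref{relations} is a known
consequence of \cite{GN,J,JP}, and only the route to it is ours. That route
uses depth in the classical manner of the acyclicity lemma \cite{PS}. For
square matrices it involves the endomorphisms and self-extensions of the
cokernel, which have been studied by Ile \cite{I}, in connection with the
Gulliksen--Neg\aa rd complex, and by Buchweitz and Leuschke \cite{BL}. The
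extra deformation parameter in Section \ref{taumu} is taken from
\cite[Lemma 4.3]{GM}.

\medskip
Section \ref{sections} contains the whole proof of (\ref{formula}). The
remaining sections serve the application to matrices. Section \ref{matrices}
sets it up, Section \ref{algebra} supplies the algebra, and Section
\ref{taumu} deduces $\tau=\mu$. We do not revisit the results of \cite{GM} on
vanishing homology, Gorenstein duality or the relative $T^1$.

\subsection*{Notation}
We write $\OO=\CC\{x_1,\dots,x_m\}$, with $m\geq1$. The jacobian ideal of a
function $g\in\OO$ is $J_g$, and $\mu(g)=\dim_\CC\OO/J_g$. Projective
dimension is denoted by $\pd$, and the empty set has infinite codimension.
We use two textbook consequences of the regularity of $\OO$
\cite[\S\S16--17]{M}, the second only in Section \ref{algebra}.
\begin{enumerate}
\item[(a)] Any $m$ elements of the maximal ideal which generate an ideal of
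finite colength form a regular sequence.
\item[(b)] If the support of a finitely generated module $Q$ has codimension
at least $c$, then $\Ext^i_\OO(Q,\OO)=0$ for $i<c$.
\end{enumerate}

\section{Deformations of sections of a function}\label{sections}

Let $F:(\CC^m,0)\to\CC^p$ be a holomorphic map-germ. Let $R$ be the local ring
of $\CC^p$ at $F(0)$, so that $\OO$ is an $R$-algebra through $F$. Fix
$f\in R$ and put $g=f\circ F$. Write $f_j=\p f/\p y_j$ and $g_i=\p g/\p x_i$.

Let $\Der(-\log f)\subset R^p$ be the module of vector fields annihilating
$f$. Their composites with $F$ generate a submodule $F^*(\Der(-\log f))$ of
$\theta(F)=\OO^p$. Set
$$
P=\frac{\theta(F)}{F^*(\Der(-\log f))},\qquad
\e:P\to\OO,\quad \e(\xi)=\sum_j(f_j\circ F)\,\xi_j .
$$
Let $u_i\in P$ be the class of $\p F/\p x_i$, and let $N$ be the submodule
generated by $u_1,\dots,u_m$. The chain rule gives $\e(u_i)=g_i$. By
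definition,
$$
T^1_{\K_f}F=P/N,\qquad \tau_{\K_f}F=\dim_\CC P/N,\qquad
\beta_i=\dim_\CC\Tor_i^R(R/J_f,\OO).
$$
Since $R^p/\Der(-\log f)=J_f$, we have $P=J_f\otimes_R\OO$. Tensoring
$0\to J_f\to R\to R/J_f\to0$ with $\OO$ therefore shows that
\begin{equation}\label{tor}
\beta_1=\dim_\CC\ker\e,\qquad \beta_0=\dim_\CC\coker\e .
\end{equation}

The form $\e$ satisfies
\begin{equation}\label{swap}
\e(a)\,b=\e(b)\,a\qquad\mbox{for all } a,b\in P.
\end{equation}
Indeed, both sides are bilinear, and on the generators $\p/\p y_j$,
$\p/\p y_k$ the identity holds because the field
$f_j\,\p/\p y_k-f_k\,\p/\p y_j$ annihilates $f$.

\begin{lemma}\label{inj}
If $\mu(g)<\infty$, then $N\cap\ker\e=0$.
\end{lemma}
\begin{proof}
By (a), $cg_k\in(g_1,\dots,g_{k-1})$ implies $c\in(g_1,\dots,g_{k-1})$. (If
$g$ is non-singular, number the variables so that $g_1$ is a unit, and the
implication is trivial.)

Let $N_k$ be generated by $u_1,\dots,u_k$. Suppose that $\e(v+cu_k)=0$, with
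$v\in N_{k-1}$ and $c\in\OO$. Then $cg_k$ lies in
$\e(N_{k-1})=(g_1,\dots,g_{k-1})$, so $c=\e(w)$ for some $w\in N_{k-1}$. By
(\ref{swap}),
$$
cu_k=\e(w)\,u_k=g_k\,w\in N_{k-1}.
$$
Thus $N_k\cap\ker\e\subset N_{k-1}$ for every $k$, and $N_0=0$.
\end{proof}

\begin{theorem}[Goryunov--Mond]\label{main}
If $\mu(f\circ F)<\infty$, then $\tau_{\K_f}F$, $\beta_0$ and $\beta_1$ are
finite, and
$$\tau_{\K_f}F=\mu(f\circ F)-\beta_0+\beta_1.$$
\end{theorem}
\begin{proof}
Since $\e(N)=J_g$ and $N\cap\ker\e=0$, the map $P/N\to\OO/J_g$ induced by $\e$
has the same kernel and cokernel as $\e$:
$$
0\to\ker\e\to T^1_{\K_f}F\to\OO/J_g\to\coker\e\to0 .
$$
The finitely generated module $\ker\e$ is killed by $J_g$, by (\ref{swap}).
So all four terms have finite dimension, and (\ref{tor}) gives the formula.
\end{proof}

\begin{remark}
For arbitrary $g$, identity (\ref{swap}) gives $g_iu_j=g_ju_i$. Hence the map
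$(c_i)\mapsto\sum c_iu_i$ sends the first Koszul homology $H_1$ of
$g_1,\dots,g_m$ onto $N\cap\ker\e$. The sequence above thus remains exact with
$H_1$ in place of the initial $0$. This recovers the last five terms of the
$\K_f$ sequence in \cite[Corollary 1.3]{GM}.
\end{remark}

\section{Matrix families and their Tjurina numbers}\label{matrices}

Let $\MM$ be one of the following spaces of complex $n\times n$ matrices,
with the function $f$ and the integers $r$ and $m_0$ shown.
\begin{center}
\begin{tabular}{l|ccc}
$\MM$ & $f$ & $r$ & $m_0$\\ \hline
symmetric & $\det$ & 1 & 3\\
general & $\det$ & 1 & 4\\
skew-symmetric, $n$ even & $\Pf$ & 2 & 6
\end{tabular}
\end{center}
The matrices of corank $k$ form a manifold of codimension $k(k+1)/2$, $k^2$ or
$k(k-1)/2$ respectively, with $k$ even in the last case. The critical set of
$f$ consists of the matrices of corank greater than $r$. It therefore has
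codimension $m_0$, unless it is empty.

A matrix family is a germ $S:(\CC^m,0)\to\MM$, and we apply Section
\ref{sections} to $F=S$ and $g=f\circ S$. Denote by $\mat$, $\sym$ and $\sk$
the modules of all, symmetric and skew-symmetric $n\times n$ matrices over
$\OO$. Let $T=\theta(S)$ be the one which corresponds to $\MM$. The action of
the special linear group contributes the submodule
$$
L(S)=\begin{cases}
\{AS+SB: A,B\in\sln(\OO)\} & \mbox{in the general case,}\\
\{A^tS+SA: A\in\sln(\OO)\} & \mbox{in the other two.}
\end{cases}
$$
The Tjurina number of the family, called $\tau_{sg}$ or $\tau_{ss}$ in
\cite{GM}, is
$$
\tau(S)=\dim_\CC\frac{T}{L(S)+\sum_i\OO\,\p S/\p x_i}.
$$

Let $I\subset\OO$ be the pull-back of $J_f$, which is generated by the
submaximal minors or Pfaffians of $S$, and let $\Sigma=V(I)$. If $g\neq0$,
then $S$ is invertible over the field of fractions of $\OO$, and
$S^\#=gS^{-1}$ belongs to $T$: it is the matrix of these minors or Pfaffians,
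with signs. The derivative $df_S:T\to\OO$ of $f$ along $S$, which induces
$\e$, is given by Jacobi's formula
\begin{equation}\label{jacobi}
df_S(U)=\frac gr\,\tr(S^{-1}U).
\qquad\mbox{In particular,}\qquad
df_S(AS+SB)=\frac gr\,\tr(A+B)
\end{equation}
whenever $AS+SB\in T$. So $L(S)\subset\ker df_S$. The next section proves the
following converse.

\begin{proposition}\label{relations}
If $g\neq0$ and $\codim\Sigma\geq m_0$, then $\ker df_S=L(S)$.
\end{proposition}

\begin{corollary}\label{same}
For every family $S$ we have $P=T/L(S)$, and hence $\tau(S)=\tau_{\K_f}S$. If
$g\ne0$ and $\codim\Sigma\geq m_0$, then $\e:P\to\OO$ is injective.
\end{corollary}
\begin{proof}
Apply the proposition to the germ at $S(0)$ of the identity map of $\MM$. It
gives $\Der(-\log f)=L(\mathrm{id})$, whose pull-back by $S$ is $L(S)$. For the
last assertion, apply the proposition to $S$ itself.
\end{proof}

\section{Relations among submaximal minors and Pfaffians}\label{algebra}

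In this section $g\neq0$ and $\codim\Sigma\geq m_0$. A statement holds
{\em off $\Sigma$} if it holds after localising at each prime not containing
$I$. We shall compute off $\Sigma$, and cross $\Sigma$ by means of a standard
lemma.

\begin{lemma}\label{extend}
Let $\phi:X\to Y$ be a map of finitely generated $\OO$-modules which is
bijective off $\Sigma$.

(i) If $\pd X<m_0$, then $\phi$ is injective.

(ii) If $\pd X<m_0-1$, and $Y$ embeds in a module $Y'$ with $\pd Y'<m_0$, then
$\phi$ is bijective.
\end{lemma}
\begin{proof}
Let $Q$ be finitely generated and supported in $\Sigma$. By (b) and induction
on projective dimension, $\Ext^i(Q,X)=0$ for $i+\pd X<m_0$, and likewise for
$Y'$. Taking $Q=\ker\phi$ and $i=0$ gives (i). For (ii), take $Q=\coker\phi$.
Since $\Ext^1(Q,X)=0$, the module $Q$ is a summand of $Y$. Since
$\Ext^0(Q,Y')=0$, it is zero.
\end{proof}

\subsection{Matrices with a pole along $g=0$}
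For $W=\mat$, $\sym$ or $\sk$, let $K_W$ be the module of meromorphic matrices
$Z$ of type $W$ such that $SZ$ and $ZS$ are holomorphic. Put $H_W=K_W/W$. As
$gZ=S^\#(SZ)$, the module $H_W$ lies in $g^{-1}W/W$, which has projective
dimension at most $1$. So it may serve as $Y$ in Lemma \ref{extend}(ii).

We define cokernels $C_W$ by the following sequences. The first is used for
general $S$, and the other two when $S^t=\pm S$.
$$
\begin{array}{lll}
0\to K_\mat\to\mat^2\to\mat\to C_\mat\to0,\ \ &
Z\mapsto(SZ,-ZS),\ & (A,B)\mapsto AS+SB;\\[3pt]
0\to K_\sk\to\mat\to\sym\to C_\sym\to0, &
Z\mapsto ZS, & A\mapsto SA+(SA)^t;\\[3pt]
0\to K_\sym\to\mat\to\sk\to C_\sk\to0, &
Z\mapsto ZS, & A\mapsto SA-(SA)^t.
\end{array}
$$
The first is exact because $AS+SB=0$ means $S^{-1}A=-BS^{-1}$. For the others,
write $A=ZS$ with $Z$ meromorphic, and note that
$SA\pm(SA)^t=S(Z\pm Z^t)S$. Since $K_W$ is an extension of $H_W$ by a free
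module, we obtain (with $\pd0=0$)
\begin{equation}\label{pd}
\pd C_\mat\leq\pd H_\mat+2,\quad
\pd C_\sym\leq\pd H_\sk+2,\quad
\pd C_\sk\leq\pd H_\sym+2 .
\end{equation}
Observe that $C_T$ is the quotient of $T$ by the module defined like $L(S)$,
but with no condition on traces.

\subsection{The calculation off $\Sigma$}
Consider the maps
$$
\begin{array}{ll}
\delta:C_T\to\OO/(g), & U\mapsto df_S(U),\\[2pt]
\lambda:\OO/(g)\to H_T, & 1\mapsto S^{-1},\\[2pt]
\sigma:C_\sym\to H_\sym,\qquad & U\mapsto gS^{-1}US^{-1}
\qquad(S\mbox{ skew-symmetric}).
\end{array}
$$
The first is well defined by (\ref{jacobi}), and the second because
$S^\#\in T$. For the third, $gS^{-1}US^{-1}$ is symmetric, its products with
$S$ are $US^\#$ and $S^\#U$, and $SA+(SA)^t$ is sent to the holomorphic matrix
$AS^\#-S^\#A^t$.

\begin{lemma}\label{local}
The maps $\delta$, $\lambda$ and $\sigma$ are bijective off $\Sigma$. If $S$ is
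symmetric, then $H_\sk$ vanishes off $\Sigma$.
\end{lemma}
\begin{proof}
Work over $\OO_\q$, where $\q\not\supset I$. If $g$ is a unit, all the modules
concerned vanish. Otherwise $S$ has corank exactly $r$ over the residue field.
Keeping $g$ fixed, the modules and maps are compatible with the changes of
basis
$$S\mapsto GSG',\qquad U\mapsto GUG',\qquad Z\mapsto G'^{-1}ZG^{-1},$$
where $G'=G^t$ unless we are in the general case. Such a change splits off from
$S$ an invertible block $S'$ of size $n-r$. The remaining $r\times r$ block has
one independent entry, which must be $g$ times a unit. So we may assume that
$$
S=\begin{pmatrix}gE&0\\0&S'\end{pmatrix},\qquad E,\ S'\mbox{ invertible}.
$$
Let $W_r$ denote the $r\times r$ matrices of type $W$ over $\OO_\q$. The
matrices $SA$ are those whose first $r$ rows are divisible by $g$, and
similarly for $AS$ and columns. Also, $Z\in K_W$ exactly when $gZ_{11}$ and the
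other three blocks of $Z$ have entries in $\OO_\q$. Hence the upper left block
gives identifications
$$
C_W=W_r/gW_r,\qquad H_W=g^{-1}W_r/W_r .
$$
Now $T_r$ is freely generated by $E$, and also by $E^{-1}$, and our maps become
$$
\delta(E)=1,\qquad\lambda(1)=g^{-1}E^{-1},\qquad
\sigma(U)=g^{-1}E^{-1}UE^{-1}.
$$
All three are bijective. Finally, if $S$ is symmetric then $r=1$, and
$\sk_1=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relations}]
We first show that $\pd C_T<m_0$, using Lemma \ref{local}, Lemma
\ref{extend}(ii) and the inequalities (\ref{pd}).
\begin{itemize}
\item {\em Symmetric case, $m_0=3$.} The map $0\to H_\sk$ is bijective, so
$\pd C_\sym\leq2$.
\item {\em General case, $m_0=4$.} As $\pd\OO/(g)\leq1$, the map $\lambda$ is
bijective, so $\pd C_\mat\leq3$.
\item {\em Skew-symmetric case, $m_0=6$.} Again $\lambda$ is bijective, so
$\pd C_\sym\leq3$. It follows that $\sigma$ is bijective, so $\pd C_\sk\leq5$.
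\end{itemize}
By Lemma \ref{extend}(i), $\delta$ is injective. Thus every $U\in\ker df_S$ has
the form $AS+SB$, with $A=B^t$ unless we are in the general case. By
(\ref{jacobi}), $\tr(A+B)=0$. If $A=B^t$, both traces vanish. In the general
case, subtract the scalar matrix $\frac1n\tr A$ from $A$ and add it to $B$.
This leaves $U$ unchanged and makes both traces vanish. Hence $U\in L(S)$.
\end{proof}

\section{$\tau$ and $\mu$ for matrix families}\label{taumu}

We can now recover Corollaries 4.2 and 4.4 of \cite{GM}. Infinite values are
allowed in the statement.

\begin{theorem}[Goryunov--Mond]
Let $S$ be a symmetric, general or skew-symmetric matrix family in $m$
variables. Let $g$ be its determinant or, in the last case, its Pfaffian.

(i) If $m=3$, $4$ or $6$ respectively, then $\tau(S)+\dim_\CC\OO/I=\mu(g)$.

(ii) If $m=2$, $3$ or $5$ respectively, then $\tau(S)=\mu(g)$.
\end{theorem}
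\begin{proof}
Suppose first that $\tau(S)<\infty$. The elements of $L(S)$ are tangent to the
rank strata of $\MM$, so $S$ is transverse to these strata on a punctured
neighbourhood of $0$. As $m\leq m_0$, it follows that $\OO/I$ has finite
dimension. Since $\e$ maps $P/N$ onto $I/J_g$, the number $\mu(g)$ is finite
too. So both assertions hold when $\mu(g)=\infty$.

Assume now that $\mu(g)<\infty$. Then $g\neq0$, and $\Sigma\subset\{0\}$ because
$J_g\subset I$. By Theorem \ref{main} and Corollary \ref{same},
$$\tau(S)=\mu(g)-\beta_0+\beta_1,\qquad \beta_0=\dim_\CC\OO/I.$$

(i) Here $m=m_0$, so $\e$ is injective by Corollary \ref{same}, and
$\beta_1=0$.

(ii) Here $m=m_0-1$. Put $\widetilde S(x,t)=S(x)+tB$, with $B\in\MM$. As a
function of $(x,t,B)$ this is a submersion where $t\neq0$. By Sard's theorem we
can therefore fix $B$ so that $\widetilde S$ is transverse to the rank strata
for $t\neq0$. The analytic set $\widetilde\Sigma\subset\CC^{m_0}$ is then at
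most countable, so its germ lies in $\{0\}$. Corollary \ref{same} gives an
exact sequence
$$
0\to\widetilde P\stackrel{\widetilde\e}{\longrightarrow}\CC\{x,t\}\to Q\to0,
\qquad\dim_\CC Q<\infty .
$$
The reduction of $\widetilde\e$ modulo $t$ is $\e$. By the snake lemma,
$\ker\e$ and $\coker\e$ are the kernel and cokernel of multiplication by $t$ on
the finite-dimensional space $Q$. Hence $\beta_1=\beta_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.\,W.~Bruce, On families of symmetric matrices,
{\em Moscow Math. J.} {\bf 3} (2003), 335--360.

\bibitem{BGZ} J.\,W.~Bruce, V.\,V.~Goryunov and V.\,M.~Zakalyukin, Sectional
singularities and geometry of families of planar quadratic forms, in
{\em Trends in Singularities}, Birkh\"auser, 2002, 83--97.

\bibitem{BL} R.-O.~Buchweitz and G.\,J.~Leuschke, Factoring the adjoint and
maximal Cohen--Macaulay modules over the generic determinant,
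arXiv:math/0505315.

\bibitem{Dr} V.~Drinfeld, On a notion of ring groupoid, preprint, 2021.

\bibitem{FZ} A.~Fr\"uhbis-Kr\"uger and M.~Zach, Determinantal singularities,
arXiv:2106.04855.

\bibitem{GM} V.~Goryunov and D.~Mond, Tjurina and Milnor numbers of matrix
singularities, {\em J. London Math. Soc.} (2) {\bf 72} (2005), 205--224.
Statement numbers refer to arXiv:math/0307025.

\bibitem{GN} T.\,H.~Gulliksen and O.\,G.~Neg\aa rd, Un complexe r\'esolvant pour
certains id\'eaux d\'eterminantiels, {\em C. R. Acad. Sci. Paris S\'er. A}
{\bf 274} (1972), 16--18.

\bibitem{I} R.~Ile, Deformation theory of rank one maximal Cohen--Macaulay
modules on hypersurface singularities and the Scandinavian complex,
{\em Compositio Math.} {\bf 140} (2004), 435--446.

\bibitem{J} T.~J\'ozefiak, Ideals generated by minors of a symmetric matrix,
{\em Comment. Math. Helv.} {\bf 53} (1978), 595--607.

\bibitem{JP} T.~J\'ozefiak and P.~Pragacz, Ideals generated by Pfaffians,
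{\em J. Algebra} {\bf 61} (1979), 189--198.

\bibitem{M} H.~Matsumura, {\em Commutative Ring Theory}, Cambridge University
Press, 1986.

\bibitem{PS} C.~Peskine and L.~Szpiro, Dimension projective finie et
cohomologie locale, {\em Publ. Math. IH\'ES} {\bf 42} (1973), 47--119.

\bibitem{P} T.~Porter, Homology of commutative algebras and an invariant of
Simis and Vasconcelos, {\em J. Algebra} {\bf 99} (1986), 458--465.

\end{thebibliography}
\end{document}
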